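\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\osum}{\sideset{}{'}\sum}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\TV}{TV}
\allowdisplaybreaks

\title[The metric discrepancy of Thue--Morse--Kronecker sequences]{On the exact metric order of the discrepancy of Thue--Morse--Kronecker sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(n_k)_{k\ge1}$ be the sequence of integers with an even binary digit sum, and let $D_N^*$ be the star-discrepancy of $(\{n_k\alpha\})_{k\le N}$. Aistleitner, Hofer and Larcher showed that for almost all $\alpha$ the maximal order of $ND_N^*$ is $N^{\theta+o(1)}$, where $\theta=0.403\ldots$. We determine this order exactly: for non-decreasing $\psi$, the bound $ND_N^*=\mathcal O(N^\theta\psi(\log N))$ holds for almost all $\alpha$ if $\sum 1/\psi(n)$ converges, and for almost no $\alpha$ otherwise. We also prove a metric lower bound valid for all large $N$, show that $ND_N^*\gg N^\theta\log\log N$ for most $N$, and find the limit distribution of the $L^2$-discrepancy for random $\alpha$. The main tool is a variance estimate for dilated lacunary trigonometric products in which the usual loss from GCD sums does not occur.
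\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{s1}

Let $s_2(n)$ be the binary digit sum of $n$, and let $(n_k)_{k\ge1}=(0,3,5,6,9,10,\dots)$ list the non-negative integers for which it is even. The sequence of fractional parts $(\{n_k\alpha\})_{k\ge1}$ is known as the \emph{Thue--Morse--Kronecker sequence}, or \emph{evil Kronecker sequence}. Its discrepancy function is
$$
R_N(a)=\#\{k\le N:\ \{n_k\alpha\}\le a\}-Na,\qquad 0\le a\le1.
$$
We measure the size of this function by the \emph{star-discrepancy} and the (centered) \emph{$L^2$-discrepancy},
$$
D_N^*=\frac1N\|R_N\|_\infty,\qquad D_N^{(2)}=\frac1N\Big\|R_N-\int_0^1R_N(a)\,da\Big\|_2 .
$$
The latter is a constant multiple of the diaphony, and $D_N^{(2)}\le D_N^*$. Background on these notions can be found in \cite{KN}.

For the Kronecker sequence $(\{n\alpha\})$ the metric theory is classical. By work of Khintchine \cite{Kh}, for almost all $\alpha$ its discrepancy function is $\mathcal O((\log N)(\log\log N)^{1+\ve})$, and this fails for $\ve=0$. Kesten \cite{Ke} proved that the supremum of this function has order $\log N\log\log N$ in measure.

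For the Thue--Morse--Kronecker sequence only the exponent of $N$ has been known. Write $e(x)=e^{2\pi ix}$ and
$$
\Theta_n(x)=\sum_{0\le m<n}(-1)^{s_2(m)}e(mx),\qquad P_L(x)=\Theta_{2^L}(x)=\prod_{\ell=0}^{L-1}\big(1-e(2^\ell x)\big).
$$
Fouvry and Mauduit \cite{FM} proved that $\|P_L\|_1\sim\kappa(2\lambda)^L$ for certain constants $\kappa,\lambda>0$. Aistleitner, Hofer and Larcher \cite{AHL} showed that $0.66130<\lambda<0.66135$. We put
\begin{equation}\label{theta}
\rho=2\lambda=2^\theta,\qquad\text{so that}\qquad 0.4033<\theta<0.4035 .
\end{equation}
The metric discrepancy theorem of \cite{AHL} says that for almost all $\alpha$ and every $\ve>0$
\begin{equation}\label{old}
ND_N^*=\mathcal O(N^{\theta+\ve}),\qquad\text{and}\qquad ND_N^*\ge N^{\theta-\ve}\quad\text{for infinitely many }N.
\end{equation}
Aistleitner and Larcher \cite{AL} extended the method behind the lower bound to general sequences of polynomial growth. Hofer and Puchhammer \cite{HP} obtained analogues of \eqref{old} for perturbed Halton--Kronecker sequences. All these results contain a factor $N^{\pm\ve}$, and the problem of reducing such factors to logarithmic ones is raised in \cite{AL}. Our main result removes the gap in \eqref{old} completely.

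\begin{theorem}\label{t1}
Let $\psi:[0,\infty)\to(0,\infty)$ be non-decreasing. Then for almost all $\alpha$
$$
\limsup_{N\to\infty}\frac{ND_N^*}{N^\theta\,\psi(\log N)}=
\begin{cases}0&\text{if }\sum_{n\ge1}1/\psi(n)<\infty,\\[2pt]
\infty&\text{if }\sum_{n\ge1}1/\psi(n)=\infty.\end{cases}
$$
The same holds with $D_N^{(2)}$ in place of $D_N^*$.
\end{theorem}

For instance, $ND_N^*=\mathcal O(N^\theta(\log N)(\log\log N)^{1+\ve})$ almost everywhere, and this fails for $\ve=0$. So the correction to the power $N^\theta$ is the same function as in Khintchine's theorem.

The lower bounds in \eqref{old} and in Theorem~\ref{t1} concern a subsequence of the integers $N$. The next result deals with the remaining ones.

\begin{theorem}\label{t2}
\leavevmode
\begin{enumerate}
\item[a)] Let $\psi$ be as in Theorem~\ref{t1}, with $\sum1/\psi(n)<\infty$. Then for almost all $\alpha$ and all $N\ge N_0(\alpha,\psi)$
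$$
ND_N^*\ge ND_N^{(2)}\ge N^\theta\,\psi(\log N)^{-1/2}.
$$
\item[b)] There is an absolute constant $c>0$ such that the inequality
$$
ND_N^*\ge cN^\theta\log\log N
$$
holds on a set of $\alpha\in(0,1)$ whose measure tends to $1$ as $N\to\infty$. For almost all $\alpha$, it holds for all $N$ outside a set of logarithmic density zero.
\end{enumerate}
\end{theorem}

In particular, for almost all $\alpha$ we have $ND_N^*=N^\theta(\log N)^{\mathcal O(1)}$ for \emph{all} large $N$. We do not claim that Theorem~\ref{t2} is optimal; see Section~\ref{s7}. For the $L^2$-discrepancy we can determine the typical behavior precisely. Let $\p$ denote Lebesgue measure on $\T=\mathbb R/\Z$.

\begin{theorem}\label{t3}
Let
$$
\sigma_N=\frac1{8\sqrt\pi}\int_0^1\Big(\sum_{v\ge0}4^{-v}|\Theta_{2N}(2^vx)|^2\Big)^{1/2}dx .
$$
Then $\sigma_N\asymp N^\theta$, and for every $t>0$
$$
\lim_{N\to\infty}\p\big(ND_N^{(2)}>t\sigma_N\big)=\sqrt{\frac2\pi}\int_0^{1/t}e^{-x^2/2}\,dx .
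$$
\end{theorem}

Thus $(ND_N^{(2)}/\sigma_N)^2$ converges to the standard L\'evy distribution. Borda \cite{Bo} found the same law for the $L^2$-discrepancy of symmetrized irrational lattices. By Theorems~\ref{t2} and~\ref{t3} the two discrepancies have different typical orders, although their maximal orders agree.

We now describe the link with the products $P_L$. Exactly one of $2k-2$ and $2k-1$ has an even digit sum, so $n_1,\dots,n_N$ are the integers below $2N$ with this property. Hence $R_N$ differs from
$$
\widetilde R_N(a)=\frac12\sum_{0\le m<2N}(-1)^{s_2(m)}\mathbf 1_{[0,a]}(\{m\alpha\})
$$
by half the discrepancy function of $(\{m\alpha\})_{0\le m<2N}$. For almost all $\alpha$ this difference is $\mathcal O((\log N)^2)$, so in all three theorems we may replace $R_N$ by $\widetilde R_N$. The Fourier coefficients $r_N(h)$ of $\widetilde R_N$ satisfy
\begin{equation}\label{four}
|r_N(\pm h)|=\frac{|\Theta_{2N}(h\alpha)|}{4\pi h},\qquad h\ge1 .
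\end{equation}

So we have to count the frequencies $h$ for which $|P_L(h\alpha)|/h$ is large. This is also the approach of \cite{AHL}, where the variance of the count is bounded by Hilberdink's estimate \cite{Hi} for GCD sums. That step loses a factor $\exp(C\sqrt{L/\log L})$. We show instead that for odd $h$ the variance is, up to a constant, no larger than it would be for independent events. To do so we factor $h=sr$, where $s$ collects the smallest prime factors. Different values of $s$ hardly interact, because distinct odd dilates of $|P_L|$ are concentrated on different sets. The interaction of different values of $r$ is limited, because an integer has few divisors composed of large primes.

Section~\ref{s2} contains this variance estimate and the other auxiliary results, which are proved in Section~\ref{s3}. Theorems~\ref{t1}, \ref{t2} and~\ref{t3} are proved in Sections~\ref{s4}, \ref{s5} and~\ref{s6}. Theorem~\ref{t1} needs only Lemmas~\ref{l1}, \ref{l2}, \ref{l4} and~\ref{l5}a. Section~\ref{s7} describes what remains open.

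\section{Probabilistic results for dilated lacunary products}\label{s2}

We write $\E$, $\Var$ and $\Cov$ for mean, variance and covariance with respect to $\p$. The total variation of a function on $\T$ is $\TV(f)$, and $\|x\|$ is the distance from $x$ to $\Z$. A primed sum runs over odd positive integers. We put
$$
\Phi(u)=\min(1,u),\qquad \gamma=1-2\theta<0.194,
$$
and note that $\Phi(u)\le\sqrt u$. The symbols $c_0,c_1,c_2$ denote sufficiently small absolute constants in $(0,1)$. Let
$$
\cA_nf(y)=2^{-n}\sum_{x\in\T:\ 2^nx=y}f(x)
$$
be the conditional expectation of $f(x)$ given $2^nx=y$. For odd $a$ and real $u$, the map $x\mapsto ax+u$ sends each fiber of $x\mapsto2^nx$ bijectively onto a fiber.

The first step is to turn $|P_L|$ into a probability density. We use the transfer operator of \cite{FM} to construct a $g$-function in the sense of Keane \cite{Kea}.

\begin{lemma}\label{l1}
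There is an even Lipschitz function $g:\T\to[0,2]$, strictly increasing on $[0,1/2]$, with $g(0)=0$ and $g(x)+g(x+1/2)=2$, such that
$$
G_L(x):=\prod_{\ell=0}^{L-1}g(2^\ell x)\asymp\rho^{-L}|P_L(x)|
$$
uniformly in $x$ and $L\ge0$. Moreover,
\begin{equation}\label{basic}
\cA_LG_L=1,\qquad \cA_L(G_L^2)\ll2^{\gamma L},\qquad \E\sqrt{G_L}\ll2^{-c_0L},\qquad \TV(G_L)\ll2^L .
\end{equation}
\end{lemma}

El Abdalaoui, Kasjan and Lema\'nczyk \cite{AKL} proved that distinct odd dilates of the Thue--Morse spectral measure are mutually singular. That measure arises from $|P_L|^2$. We need a counterpart for $|P_L|$, with an exponential rate that is uniform in the dilations. As in Kakutani's work on product measures, we express it through Hellinger integrals. For distinct odd $a,b\ge1$, let $v(a,b)$ be the largest $v$ such that $2^v$ divides $a-b$ or $a+b$.

\begin{lemma}\label{l2}
Let $a,b\ge1$ be distinct odd integers with $v(a,b)\le n/4$, and let $u,u'$ be real. Then, with absolute implied constants,
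\begin{equation}\label{hel1}
\cA_n\Big(\sqrt{G_n(a\,\cdot+u)\,G_n(b\,\cdot+u')}\Big)\ll2^{-c_0n},
\end{equation}
and for all $L,L'\ge n$
\begin{equation}\label{hel2}
\int_0^1\sqrt{G_L(ax+u)\,G_{L'}(bx+u')}\,dx\ll2^{-c_0n}.
\end{equation}
\end{lemma}

Next, set
$$
q_L(t)=2^t\,\E\,\Phi(2^{-t}G_L)^2=\int_0^1G_L(x)\,2^{-|\log_2G_L(x)-t|}\,dx .
$$
For $y\ge0$ and $T>0$, summing two geometric series gives
\begin{equation}\label{geo}
\sum_{j\in\Z}2^jT\,\Phi\Big(\frac y{2^jT}\Big)^2\le3y .
\end{equation}
Hence $\sum_jq_L(t+j)\le3$. The following lemma says that every single term of this sum is small.

\begin{lemma}\label{l3}
We have $q_L(t)\ll L^{-c_1}$ uniformly in $t\in\mathbb R$.
\end{lemma}

The arithmetic part of the argument is contained in the next lemma. Its proof uses a factorization which Erd\H os \cite{Er} and Shiu \cite{Sh} applied to sums of multiplicative functions. The good behavior of GCD sums over integers without small prime factors has recently been exploited in metric Diophantine approximation by Hauke-Treuer and Munsch \cite{HM}.

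\begin{lemma}\label{l4}
Fix $A\ge1$ and $0<\delta\le1$, and let $M$ be large. For odd $h\le2^{AM}$ let $f_h$ be a real function on $\T$ with $\TV(f_h)\le2^{AM}$. Assume that
\begin{equation}\label{orth}
\Big|\int_0^1f_{rs}(sx)f_{rs'}(s'x)\,dx\Big|\le\frac{2^{-3\delta M}}r
\end{equation}
whenever $rs,rs'\le2^{AM}$ are distinct odd integers and $s,s'\le2^{\delta M}$. Then
$$
\Var\osum_hf_h(h\alpha)\ll_{A,\delta}\ \Sigma+2^{-\delta M/2},\qquad\text{where}\quad
\Sigma=\sum_{j\ge0}2^j\max_{2^j\le h<2^{j+1}}\|f_h\|_2^2 .
$$
\end{lemma}

Lemmas~\ref{l2} and~\ref{l4} combine to give our main tool. Part b) is a mixing estimate, needed only for Theorem~\ref{t3}.

\begin{lemma}\label{l5}
Fix $A\ge1$, let $M$ be large, and let $T\ge2^{-AM}$. Let $V\ge0$ be an integer, and let $W(x)$ be the maximum of $G_L(2^Vx)$ over a non-empty set of integers $L\in[M,2M]$. For odd $h\le2^{AM}$ let $f_h$ be real functions with
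$$
|f_h|\le\Phi\Big(\frac W{hT}\Big),\qquad \TV(f_h)\le\frac{2^{AM}}T .
$$
\begin{enumerate}
\item[a)] For every family of disjoint sets $I$ of odd integers in $[1,2^{AM}]$,
$$
\sum_I\Var\sum_{h\in I}f_h(h\alpha)\ll_A\frac{\|W\|_1}T .
$$
\item[b)] Let $W(x)=G_M(2^Vx)$, and let $S(\alpha)$ be the sum of $f_h(h\alpha)$ over the odd $h\in[2^j,2^{j+1})$. If $1\le k\le M$ and $\tau=2^{k-M-j}$, then
$$
\Var\Big(\frac1\tau\int_0^\tau S(\alpha+t)\,dt\Big)\ll_A\frac{2^{-c_0k/10}}T .
$$
\end{enumerate}
\end{lemma}

In all applications $f_h=\chi(F/(hT))$, where $\chi$ has Lipschitz constant $\mathcal O(1)$ and $\TV(F)\ll4^M$. The condition on the variation then holds for any $A\ge3$.

The next lemma shows that the odd frequencies with a large Fourier coefficient are usually far apart.

\begin{lemma}\label{l6}
Let $L$ be large, $1\le K\le L$ and $k\ge1$. Then
$$
\sum_{h,h'}\p\Big(G_L(h\alpha)>\frac hK,\ G_L(h'\alpha)>\frac{h'}K\Big)\ll kK^2L^{-c_2},
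$$
where the sum is over all odd $h<h'\le2^{2L/9}$ with $h'\le2^kh$.
\end{lemma}

Finally we record a formula for mean values, and a way to pass from powers of two to general $N$. Put $H_L=2^{\lfloor L/5\rfloor}$.

\begin{lemma}\label{l7}
Fix $C\ge1$, and let $0\le F(x)\le CG_L(2^Vx)$ for an integer $V\ge0$. Let $\chi$ be non-decreasing with $0\le\chi(u)\le\Phi(Ku)^2$, where $1\le K\le L^3$. Then, uniformly as $L\to\infty$,
$$
\osum_{h<H_L}\E\,\chi(F/h)=\frac{\|F\|_1}2\int_0^\infty\frac{\chi(u)}{u^2}\,du+o(1).
$$
\end{lemma}

\begin{lemma}\label{l8}
There is an integer $V_0\ge1$ with the following property. For every $L\ge1$ there is a set $\mathcal F_L$ of at most $2^{V_0}$ functions $F$, each satisfying
$$
0\le F\le G_L,\qquad \|F\|_1\gg1,\qquad \TV(F)\ll2^L,
$$
such that for every $n\in[2^{L+V_0},2^{L+V_0+1})$ there is an $F\in\mathcal F_L$ with
\begin{equation}\label{sand}
\rho^LF\le|\Theta_n|\ll\rho^L\sum_{i=0}^L\rho^{-i}G_{L-i}.
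\end{equation}
In particular, $\|\Theta_n\|_1\asymp n^\theta$.
\end{lemma}

\section{Proofs of results from Section~\ref{s2}}\label{s3}

\begin{proof}[Proof of Lemma~\ref{l1}]
For functions on $[0,1]$ let
$$
\mathcal Lf(x)=\sin\frac{\pi x}2\,f\Big(\frac x2\Big)+\cos\frac{\pi x}2\,f\Big(\frac{x+1}2\Big).
$$
A change of variables gives $\int|P_L|f=\int\mathcal L^Lf$. For $0\le\omega\le1$ put $b_\omega(x)=\cos(\pi\omega(x-1/2))$. The addition formulas give
$$
\mathcal Lb_\omega=\cos\frac{\pi(1+\omega)}4\ b_{(1+\omega)/2}+\cos\frac{\pi(1-\omega)}4\ b_{(1-\omega)/2}.
$$
The two coefficients are non-negative and their sum is at least $1$. After normalization, this formula therefore defines a weakly continuous map on the probability measures in the variable $\omega\in[0,1]$. By the Schauder--Tychonoff theorem it has a fixed point $\mu$. Then $\phi=\int b_\omega\,d\mu(\omega)$ is an eigenfunction of $\mathcal L$.

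The periodic extension of $\phi$ is even, Lipschitz, and non-decreasing on $[0,1/2]$. Since $\mathcal Lb_1=b_0$, the measure $\mu$ is not concentrated at $1$, so $\phi\ge\phi(0)>0$. As $\int\mathcal L^L\phi\asymp\|P_L\|_1$, the eigenvalue is $\rho$. Set
$$
g(x)=\frac{|2\sin\pi x|\,\phi(x)}{\rho\,\phi(2x)},\qquad\text{so that}\qquad G_L(x)=\rho^{-L}|P_L(x)|\frac{\phi(x)}{\phi(2^Lx)} .
$$
The eigenvalue equation says that $g(x)+g(x+1/2)=2$, and this implies $\cA_LG_L=1$. The function
$$
\frac{g(x)}{2-g(x)}=\tan(\pi x)\frac{\phi(x)}{\phi(1/2-x)}
$$
is strictly increasing on $[0,1/2)$, hence so is $g$.

The second estimate in \eqref{basic} follows from $\cA_L(|P_L|^2)=2^L$. The fourth follows from Bernstein's inequality $\|P_L'\|_1\le2\pi2^L\|P_L\|_1$. For the third, note that $\cA_2\sqrt{G_2}\le1$, with equality only if $G_2=1$ on a whole fiber. This would force $g(x)=g(x+1/2)$, that is $x=\pm1/4$, at all four points of the fiber. So $\max\cA_2\sqrt{G_2}<1$, and the estimate follows by iteration.
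\end{proof}

\begin{proof}[Proof of Lemma~\ref{l2}]
Let $x$ be uniformly distributed on a fiber of $x\mapsto2^nx$. Put $\xi=ax+u$, $\xi'=bx+u'$ and $X=\sqrt{G_n(\xi)G_n(\xi')}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{step}
\tfrac12\Big(\sqrt{g(y)g(y')}+\sqrt{g(y+1/2)g(y'+1/2)}\Big)\le1 .
\end{equation}
Equality requires $g(y)=g(y')$, that is $y=\pm y'$ in $\T$. By compactness there is an absolute $\eta\in(0,1)$ such that the left-hand side is at most $1-\eta$ whenever $\|y\pm y'\|\ge2^{-200}$ for both signs.

Call $\ell\in\{0,\dots,n-1\}$ \emph{good} if $\|2^\ell(\xi\pm\xi')\|\ge2^{-200}$ for both signs, and let $B$ be the number of good indices. Since $a\pm b$ is even, whether $\ell$ is good depends only on $2^{\ell+1}x$. Adding $1/2$ to $2^\ell x$ adds $1/2$ to both $2^\ell\xi$ and $2^\ell\xi'$. We average over $x$ given $2x$, then over $2x$ given $4x$, and so on. By \eqref{step} this gives $\cA_n(X(1-\eta)^{-B})\le1$. So the points with $B\ge n/50$ contribute at most $(1-\eta)^{n/50}$ to $\cA_nX$.

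If $B<n/50$, then for one choice of sign the number $\zeta=\xi\pm\xi'$ satisfies $\|2^\ell\zeta\|<2^{-200}$ for at least $0.49n$ indices $\ell$. For each such index, the binary digits of $\zeta$ in the positions $\ell+1,\dots,\ell+200$ are equal. Fix the sign. Since $v(a,b)\le n/4$, the first $\lceil3n/4\rceil$ digits of $\zeta$ are independent and uniform. Cut them into consecutive blocks of length $100$. At least $0.24n-200$ of our indices force the next complete block to be constant, and each block arises from at most $100$ indices. So at least $0.0024n-2$ blocks are constant. It follows that the event $B<n/50$ has probability
$$
\ll2^{n/100}\,2^{-99\cdot0.0024n}\le2^{-0.22n}.
$$
By \eqref{basic} and the Cauchy--Schwarz inequality, $\cA_n(X^2)\ll2^{\gamma n}$. Hence this event contributes $\ll2^{(\gamma-0.22)n/2}$ to $\cA_nX$. This proves \eqref{hel1}.

For \eqref{hel2}, write $G_L(\xi)=G_n(\xi)G_{L-n}(2^n\xi)$, do the same for $G_{L'}(\xi')$, and condition on $2^nx$. The remaining factor $\sqrt{G_{L-n}(2^n\xi)G_{L'-n}(2^n\xi')}$ has integral at most $1$.
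\end{proof}

\begin{proof}[Proof of Lemma~\ref{l3}]
Let $\nu$ be the distribution of $\log G_L$ under the probability measure $G_L(x)\,dx$. Esseen's concentration inequality \cite{Es} gives, for any fixed $t_0>0$,
$$
\sup q_L\ll\sup_s\nu([s,s+1])\ll_{t_0}\int_{-t_0}^{t_0}\big|\E\,G_L^{1+it}\big|\,dt .
$$
So it suffices to prove that $|\E\,G_L^{1+it}|\ll L^{-c}/|t|$ for some $c>0$ and all small $t\ne0$.

Let $|t|\le1$, $f_n=\cA_n(G_n^{1+it})$ and $a_n=\|f_n\|_\infty$. Then $f_{n+j}=\cA_j(G_j^{1+it}f_n)$, so $1=a_0\ge a_1\ge\cdots$. The function $g^{1+it}$ is Lipschitz, uniformly in $t$. The case $j=1$ thus gives $\operatorname{Lip}(f_{n+1})\le\frac12\operatorname{Lip}(f_n)+\mathcal O(1)$, and hence $\operatorname{Lip}(f_n)\ll1$.

Let $1\le j\le L/2$. By the pigeonhole principle there is an $n\le L-j$ with $a_n^2-a_{n+j}^2\le2j/L$. Choose $y$ with $|f_{n+j}(y)|=a_{n+j}$. Then
\begin{equation}\label{flat}
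\cA_j\Big(G_j\big|G_j^{it}f_n-f_{n+j}(y)\big|^2\Big)(y)=\cA_j\big(G_j|f_n|^2\big)(y)-a_{n+j}^2\le\frac{2j}L .
\end{equation}
We claim that for large $j$ there are $x,x'$ with $2^jx=2^jx'=y$ and
\begin{equation}\label{pair}
\|x-x'\|\ll2^{-j},\qquad G_j(x),\,G_j(x')\ge C^{-j},\qquad1\le\log\frac{G_j(x)}{G_j(x')}\le C,
\end{equation}
where $C$ is absolute.

Let $J$ be a large constant. There is a $z$ with $2^Jz=y$ and $1\le G_J(z)\le2^J$. Take $w\in[1/4,3/4]$ with $2w=y$ in $\T$, and put $z'=2^{1-J}w$. Then $G_J(z')=\prod_{m<J}g(2^{-m}w)$ is bounded below by a positive number depending only on $J$, and tends to $0$ uniformly in $y$ as $J\to\infty$. Represent $z,z'$ by reals at distance at most $1/2$. Now take preimages under doubling $j-J$ times, each time using the same branch for both points, chosen so that their midpoint lands in $[1/4,3/4]$. The distance is halved at each step, and all new points lie in $[1/8,7/8]$, where $\log g$ is Lipschitz. So the new factors change the logarithm of the ratio of the two products by $\mathcal O(1)$, independently of $J$. Fixing $J$ large enough gives \eqref{pair}.

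By \eqref{flat} and \eqref{pair} we have $|f_n(x)-G_j(x)^{-it}f_{n+j}(y)|^2\le2j(2C)^j/L$, and the same for $x'$. Since $|f_n(x)-f_n(x')|\ll2^{-j}$, we obtain for $|t|\le1/C$
$$
|t|\,a_L\le|t|\,a_{n+j}\ll2^{-j}+\big(j(2C)^j/L\big)^{1/2}.
$$
Take for $j$ a small constant multiple of $\log L$, and note that $|\E\,G_L^{1+it}|=|\E f_L|\le a_L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l4}]
Put $z=2^{\delta M}$. List the prime factors of $h$ in non-decreasing order, with multiplicity. Let $s$ be the longest initial product not exceeding $z$, and let $r=h/s$. Let $p(h)$ be the least prime factor of $r$, with $p(h)=\infty$ if $r=1$. Let $B$ be a large constant depending on $A$ and $\delta$, and put $U=\lfloor(\log z)/(4B)\rfloor$. We divide the odd $h\le2^{AM}$ into the classes
\begin{gather*}
\cH_1=\{p(h)>z^{1/2}\},\qquad \cH_U=\{p(h)\le z^{1/U}\},\\
\cH_u=\{z^{1/(u+1)}<p(h)\le z^{1/u}\}\qquad(2\le u<U).
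\end{gather*}

We first show that for all $x\ge1$
\begin{equation}\label{dens}
\#\{h\in\cH_u:\ h\le x\}\ll_Be^{-Bu}x .
\end{equation}
This is trivial for $u=1$. For $u\ge2$ put $y=z^{1/u}$ and $\sigma=2B/\log y\le1/2$. If $h\in\cH_u$, then $s>z/p(h)\ge z^{1/2}$, and all prime factors of $s$ are at most $y$. For $p\le y$ we have $p^\sigma=1+\mathcal O_B(\log p/\log y)$. By Mertens' estimates, the possible values of $s$ therefore satisfy
$$
\sum\frac1s\le z^{-\sigma/2}\prod_{p\le y}(1-p^{\sigma-1})^{-1}\ll_Be^{-Bu}\log y .
$$
If $u<U$, then $r>1$ has no prime factor below $y^{1/2}$. By the standard sieve bound (see \cite[Chapter 3]{MV}), there are $\ll x/(s\log y)$ such $r\le x/s$. For $u=U$ this bound is trivial, since $\log y\ll_B1$. This proves \eqref{dens}.

Let $d_u$ be the largest number of distinct values $r$, arising from $\cH_u$, that divide one positive integer $m\le2^{11AM}$. The divisor bound gives $d_u\le2^{o(M)}$, uniformly in $u$. The integer $m$ has at most $11A(u+1)/\delta$ prime factors above $z^{1/(u+1)}$, so $d_u\le2^{11A(u+1)/\delta}$ for $u<U$. Also $e^{BU/2}\asymp_Bz^{1/8}$. Hence, if $B$ is large enough,
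\begin{equation}\label{div}
d_u\ll\min\big(e^{Bu/2},\,2^{o(M)}\big)\qquad(1\le u\le U).
\end{equation}

Fix $u$, and group the terms according to $r$:
$$
\sum_{h\in\cH_u}f_h(h\alpha)=\sum_rF_r(r\alpha),\qquad F_r(x)=\sum_sf_{rs}(sx).
$$
By \eqref{orth} and \eqref{dens},
$$
\sum_r\|F_r\|_2^2\le\sum_{h\in\cH_u}\|f_h\|_2^2+z^2\cdot z^{-3}\sum_{r\le2^{AM}}\frac1r\ll e^{-Bu}\Sigma+\frac Mz .
$$
We have $\TV(F_r)\le z^22^{AM}\le2^{3AM}$. So the part of the Fourier series of $F_r$ with frequencies $|j|>2^{10AM}$ has $L^2$-norm $\ll2^{-2AM}$, and these parts together contribute $\ll2^{-AM}$ to the standard deviation. In what remains, each non-zero frequency $rj$ arises from at most $d_u$ values of $r$. By Parseval's identity and the Cauchy--Schwarz inequality,
$$
\Big(\Var\sum_{h\in\cH_u}f_h(h\alpha)\Big)^{1/2}\ll\Big(d_ue^{-Bu}\Sigma+\frac{d_uM}z\Big)^{1/2}+2^{-AM}.
$$
We sum over $u\le U\ll M$ and use \eqref{div}. The standard deviation of the full sum is then $\ll\Sigma^{1/2}+2^{o(M)}z^{-1/2}$, as required.
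\end{proof}

\begin{proof}[Proof of Lemma~\ref{l5}]
Put $\delta=c_0/5$. For distinct odd $s,s'\le2^{\delta M}$ we have $v(s,s')\le\delta M+1\le M/4$. Multiplication by $2^V$ preserves $\p$, so \eqref{hel2} gives, for all $u,u'$ and large $M$,
\begin{equation}\label{hel3}
\int_0^1\sqrt{W(sx+u)W(s'x+u')}\,dx=\mathcal O(M^22^{-c_0M})\le2^{-3\delta M}.
\end{equation}

a) Give each set $I$ a sign, and consider the functions $\pm\sqrt Tf_h$ for $h\in I$, with the zero function for all other $h$. They are bounded by $\sqrt{W/h}$ in absolute value, so they satisfy \eqref{orth}. Their variation is at most $2^{2AM}$. By \eqref{geo} we have $\Sigma\le3\|W\|_1$, and $\|W\|_1\ge1$. Lemma~\ref{l4} thus bounds the variance of their dilated sum by $\mathcal O(\|W\|_1)$. Now average over all choices of signs.

b) The moving average equals $\sum\bar f_h(h\alpha)$, where $\bar f_h(x)$ is the mean of $f_h(x+t)$ over $0\le t\le h\tau$. Since \eqref{hel3} is uniform in the shifts, Lemma~\ref{l4} applies to the functions $\sqrt T\bar f_h$.

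Let $\Gamma(t)=\int\sqrt{G_k(y)G_k(y+t)}\,dy$. This function is non-negative, has period $1$, and has mean $(\E\sqrt{G_k})^2\ll2^{-2c_0k}$. Averaging out the first $M-k$ factors by \eqref{step}, we get
$$
\int_0^1\sqrt{W(x+t)W(x+t')}\,dx\le\Gamma\big(2^{M+V-k}(t-t')\big).
$$
As $t$ runs through $[0,h\tau]$, the argument of $\Gamma$ runs through an interval of length at least $1$. Hence $T\|\bar f_h\|_2^2\ll2^{-2c_0k}/h$. Lemma~\ref{l4} now gives the bound $(2^{-2c_0k}+2^{-\delta M/2})/T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l6}]
Let $v\ge1$ and $1\le n\le9L/10$. We first show that the pairs with $h\equiv\pm h'\pmod{2^v}$ and $v(h,h')\le n/4$ contribute
\begin{equation}\label{vn}
\ll kK^2n^2\big(2^{\gamma n-v}L^{-c_1}+2^{-c_0n}\big).
\end{equation}

Condition on $\beta=2^n\alpha$, and put $a_h=KG_{L-n}(h\beta)/h$. The event in question is that $a_hG_n(h\alpha)>1$ and $a_{h'}G_n(h'\alpha)>1$. Since $G_n\le2^n$, it can occur only if
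$$
2^{-i}<a_h\le2^{1-i}\qquad\text{and}\qquad2^{-i'}<a_{h'}\le2^{1-i'}
$$
for some integers $i,i'\le n$. By Markov's inequality, \eqref{hel1} and \eqref{basic}, its conditional probability is then
\begin{equation}\label{cond}
\ll\min\big(1,\ 2^{-c_0n-(i+i')/2},\ 2^{\gamma n-i-i'}\big).
\end{equation}

It remains to count the pairs with given $i,i'$. For $j\ge0$ and a pair $\pm b$ of odd residue classes modulo $2^v$, let $X_i(j,b)$ be the sum of $\Phi(2^ia_h)^2$ over those $h\in[2^j,2^{j+1})$, $h\le2^{2L/9}$, which lie in these classes. This sum bounds the number of such $h$ with $a_h>2^{-i}$. By \eqref{geo}, and by Lemma~\ref{l5}a with $M=L-n$, $T=2^{-i}/K$ and $A=10$,
$$
\sum_{j,b}\E X_i(j,b)\ll2^iK,\qquad\sum_{j,b}\Var X_i(j,b)\ll2^iK .
$$
If $h<h'$ and $h\equiv\pm h'\pmod{2^v}$, then $h'>2^{v-1}$. So the dyadic index $j'$ of $h'$ is at least $v-1$. In this case $X_{i'}(j',b)$ has $\ll2^{j'-v}$ terms, and Lemma~\ref{l3} gives
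$$
\E X_{i'}(j',b)\ll2^{i'-v}KL^{-c_1}.
$$
There are $\mathcal O(k)$ possible values of $j'-j$. We use $\E XY\le\E X\,\E Y+(\Var X\Var Y)^{1/2}$ and the Cauchy--Schwarz inequality, and find that the expected number of pairs with given $i,i'$ is
$$
\ll k\big(K^22^{i+i'-v}L^{-c_1}+K2^{(i+i')/2}\big).
$$
Multiply by \eqref{cond} and sum over $i,i'\le n$. Each value $m=i+i'\le2n$ occurs $2n-m+1$ times, and \eqref{vn} follows.

Now let $v_0=\lceil\frac12c_1\log_2L\rceil$. For the pairs with $v(h,h')\le v_0$ we use \eqref{vn} with $v=1$ and $n=4v_0$. For the pairs with $v(h,h')=v>v_0$ we use it with $n=4v$. This is allowed, since $v\le2L/9+1$. As $4\gamma<1$, the total is
$$
\ll kK^2\Big(v_0^22^{v_0}L^{-c_1}+\sum_{v\ge v_0}v^2\big(2^{(4\gamma-1)v}+2^{-4c_0v}\big)\Big)\ll kK^2L^{-c_2}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l7}]
The function $t\mapsto\chi(y/t)$ is non-increasing, and its integral over $(0,\infty)$ is $y\int\chi(u)u^{-2}du$. Hence
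$$
\Big|\osum_h\chi(y/h)-\frac y2\int_0^\infty\frac{\chi(u)}{u^2}\,du\Big|\le\int_0^1\chi(y/t)\,dt\le2\sqrt{Ky}.
$$
The terms with $h\ge H_L$ contribute $\ll K^2y^2/H_L$. Put $y=F(x)$ and integrate. Both errors are exponentially small by \eqref{basic}, since $\gamma<1/5$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l8}]
Write $n=b2^L+r$ with $0\le r<2^L$. Splitting the last $r$ terms into dyadic blocks gives
\begin{equation}\label{split}
|\Theta_n-\Theta_{b2^L}|\le\sum_{\ell<L}|P_\ell|,\qquad\text{where}\qquad\Theta_{b2^L}(x)=P_L(x)\Theta_b(2^Lx).
\end{equation}
This yields the upper bound in \eqref{sand}.

Hardy's inequality $\sum_{m\ge0}|a_m|/(m+1)\le\pi\|\sum_{m\ge0}a_me(m\,\cdot)\|_1$ (see \cite{Zy}) gives $\|\Theta_b\|_1\gg\log b$. Since $\cA_L|P_L|\asymp\rho^L$, it follows that $\|\Theta_{b2^L}\|_1\gg\rho^L\log b$. On the other hand, $\sum_{\ell<L}\|P_\ell\|_1\ll\rho^L$. So if $V_0$ is a large constant and $2^{V_0}\le b<2^{V_0+1}$, the function
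$$
\rho^{-L}\Big(|\Theta_{b2^L}|-\sum_{\ell<L}|P_\ell|\Big)_+
$$
has integral at least $1$. It is $\mathcal O(G_L)$, and by Bernstein's inequality its variation is $\mathcal O(2^L)$. Let $\mathcal F_L$ consist of these functions, multiplied by a small positive constant.
\end{proof}

\section{The maximal order of the discrepancy: Proof of Theorem~\ref{t1}}\label{s4}

Convergence of $\sum1/\psi(n)$ is unaffected if $\psi(x)$ is replaced by $a\psi(bx)$ with $a,b>0$. So it suffices to prove, with absolute implied constants and for almost all $\alpha$, the following two statements. In the case of convergence, $ND_N^*\ll N^\theta\psi(\log_2 2N)$ for all large $N$. In the case of divergence, $ND_N^{(2)}\gg N^\theta\psi(\log_22N)$ for infinitely many $N$.

\medskip\noindent\emph{Part 1: convergence.} Split $[0,2N)$ into dyadic blocks of distinct lengths $2^L\ge2$. The sum of $e(n_kx)$ over the $n_k$ in a block of length $2^L$ has absolute value at most $\frac12|P_L(x)|+\frac12|\sum_{m<2^L}e(mx)|$. We apply the Erd\H os--Tur\'an inequality \cite{KN} to each block, with frequencies up to $2^L$. The quantity $\sum_{h\le2^L}h^{-1}|\sum_{m<2^L}e(mh\alpha)|$ has mean $\mathcal O(L^2)$, so it is $\mathcal O_\alpha(L^4)$ for almost all $\alpha$. Therefore
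\begin{equation}\label{ET}
ND_N^*\ll\sum_{L\le\log_22N}\rho^LZ_L+\mathcal O_\alpha\big((\log N)^5\big),\qquad Z_L=\sum_{h\le2^L}\frac{G_L(h\alpha)}h .
\end{equation}

Let $Y_L(\alpha)$ be the part of $Z_L$ with odd $h$, and let $T\ge1$. We have
\begin{equation}\label{union}
\sum_{h\ge1}\p\big(G_L(h\alpha)>hT\big)\le\frac{\E G_L}T=\frac1T .
\end{equation}
Outside these events, $Y_L$ equals the sum of $T\Phi(G_L(h\alpha)/(hT))$ over odd $h\le2^L$. This sum has mean at most $L$, and by Lemma~\ref{l5}a its variance is $\mathcal O(T)$. Chebyshev's inequality gives $\p(Y_L>L+T)\ll1/T$. Since $Z_L(\alpha)\le\sum_{v\ge0}2^{-v}Y_L(2^v\alpha)$, we conclude that
$$
\p(Z_L>2L+4T)\le\sum_{v\ge0}\p\big(Y_L>L+2^{v/2}T\big)\ll\frac1T .
$$
Take $T=\psi(L)$. Monotonicity and convergence imply $L=o(\psi(L))$. By the Borel--Cantelli lemma, almost all $\alpha$ satisfy $Z_L\le5\psi(L)$ for all large $L$. Inserting this into \eqref{ET} completes Part 1.

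\medskip\noindent\emph{Part 2: divergence.} Put $M_i=2^i$ and $T_i=\max(M_i,\psi(2M_i))$. By Cauchy's condensation test, $\sum M_i/T_i=\infty$. The indices with $T_i>M_i^2$ contribute a finite amount. Fix an integer $d$ with $2^d\ge16/c_0$. Then there is a set $\mathcal I$ of large integers, all in one residue class modulo $d$, such that
$$
T_i\le M_i^2\quad(i\in\mathcal I),\qquad\sum_{i\in\mathcal I}\frac{M_i}{T_i}=\infty .
$$

For $i\in\mathcal I$ write $M=M_i$, $T=T_i$ and $W=\max_{M\le L\le2M}G_L$. We claim that $\|W\|_1\asymp M$. The upper bound is clear. For $L<L'$, conditioning on $2^Lx$ gives
$$
\E\min(G_L,G_{L'})\le\E\sqrt{G_LG_{L'}}=\E\sqrt{G_{L'-L}}\ll2^{-c_0(L'-L)} .
$$
The lower bound follows by integrating $W\ge\sum_LG_L-\sum_{L<L'}\min(G_L,G_{L'})$, where $L,L'$ run through a progression in $[M,2M]$ with a large constant difference.

Let $\chi_0(u)=\min((u-1)_+,1)$ and
$$
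S_i(\alpha)=\osum_{2^{c_0M}<h\le4^M}\chi_0\Big(\frac{W(h\alpha)}{hT}\Big).
$$
Note that $W\le4^M$. If $W(x)\ge12T2^{c_0M}$, then at least $W(x)/(8T)$ of the admissible $h$ satisfy $W(x)\ge2hT$. The integral of $W$ over the remaining $x$ is at most
$$
\big(12T2^{c_0M}\big)^{1/2}\,\E\sqrt W\ll M^22^{-c_0M/2}.
$$
Together with Lemma~\ref{l5}a, this gives
$$
\E S_i\gg\frac{M_i}{T_i},\qquad\Var S_i\ll\frac{M_i}{T_i}\le1 .
$$

Let $i<i'$ belong to $\mathcal I$. The function $S_{i'}$ has no non-zero frequency of absolute value below $2^{c_0M_{i'}}$, and $\TV(S_i)\ll16^{M_i}$. By Parseval's identity,
$$
|\Cov(S_i,S_{i'})|\ll16^{M_i}\,2^{-c_0M_{i'}/2}\le2^{-c_0M_{i'}/4}.
$$
These bounds are summable over all pairs $i<i'$. So the partial sums of $\sum_{i\in\mathcal I}S_i$ have means tending to infinity, and variances bounded by a constant multiple of their means. By Chebyshev's inequality and monotonicity, the series diverges almost everywhere.

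Hence for almost all $\alpha$ there are infinitely many $L$ for which some $h$ satisfies $G_L(h\alpha)>h\psi(L)$. For $2N=2^L$, formula \eqref{four} then gives $|r_N(h)|\gg\rho^L\psi(L)$. The required lower bound follows from Parseval's identity.\qed

\section{Lower bounds for general $N$: Proof of Theorem~\ref{t2}}\label{s5}

In this section $L$ is large and $2^{L+V_0}\le2N<2^{L+V_0+1}$. The exceptional sets will depend on $L$ only, and not on $N$.

\medskip\noindent\emph{Part a).} We may assume that $\psi(x)\le1+x^2$. Put $K=\psi(L)$, and for $F\in\mathcal F_L$ consider
$$
\osum_{h<H_L}\chi_0\big(KF(h\alpha)/h\big).
$$
By Lemma~\ref{l7} this sum has mean $\gg K$, and by Lemma~\ref{l5}a it has variance $\ll K$. So outside a set of measure $\mathcal O(1/K)$, for every $F\in\mathcal F_L$ there are $\gg K$ values of $h$ with $F(h\alpha)/h>1/K$. By \eqref{four} and \eqref{sand} we then have $\sum_{h\ge1}|r_N(h)|^2\gg\rho^{2L}/\psi(L)$. The Borel--Cantelli lemma and a rescaling of $\psi$, as in Section~\ref{s4}, complete the proof.

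\medskip\noindent\emph{Part b).} We test $\widetilde R_N$ against a Riesz product built on its large Fourier coefficients. Put
$$
V=\Big\lceil\frac{c_2}{16}\log_2L\Big\rceil,\qquad K=\rho^{V/4},\qquad\eta=8^{-V},
$$
and note that $2^{-V}\le K^{-2}$. Let $\Omega$ be the set of odd $h<H_L$ with $G_L(h\alpha)>h/K$. We claim that the following hold outside a set $E_L$ of measure $\mathcal O((\log L)^{-2})$:
\begin{enumerate}
\item[(i)] $\#\Omega\le K^2$ and $\sum_{h\in\Omega}|r_N(h)|\gg\rho^L\log L$;
\item[(ii)] the ratio of consecutive elements of $\Omega$ exceeds $16^V$;
\item[(iii)] for each $h\in\Omega$ we have $\sum_{0<|h'-h|\le\eta h}|r_N(h')|\ll\rho^LK^{-2}$.
\end{enumerate}

By \eqref{union}, the mean of $\#\Omega$ is at most $K$. Let $\chi(u)=\min((u-1/K)_+,1)$, so that $\int\chi(u)u^{-2}du=\log(K+1)$. For $F\in\mathcal F_L$, the sum of $\chi(F(h\alpha)/h)$ over odd $h<H_L$ is at most $\sum_{h\in\Omega}F(h\alpha)/h$. It has mean $\gg\log L$ by Lemma~\ref{l7}, and variance $\mathcal O(1)$ by Lemma~\ref{l5}a with $T=1$. Now (i) follows from the inequalities of Markov and Chebyshev.

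Put $\beta=2^V\alpha$ and $T_0=2^{-7V}$. Since $g\le2$, we have
\begin{equation}\label{core}
G_{L-i}(2^vm\alpha)\le4^VG_{L-2V}(m\beta)\qquad(0\le i,v\le V).
\end{equation}
Call an odd $m\le2H_L$ \emph{large} if $G_{L-2V}(m\beta)>mT_0$. By \eqref{core}, all elements of $\Omega$ are large. By Lemma~\ref{l6}, outside a set of measure $\ll V2^{14V}L^{-c_2}\ll2^{-V}$, any two large numbers differ by a factor of more than $16^V$. This gives (ii).

For (iii), divide $[1,2H_L]$ into its intersections $I$ with the intervals $[(1+\eta)^j,(1+\eta)^{j+1})$. For $L/3\le n\le L$ and $T\ge T_0$ put
$$
Y_I(\alpha)=\osum_{m\in I}\min\Big(\frac{G_n(m\alpha)}m,\,T\Big).
$$
Then $\E Y_I\le\sum_{m\in I}1/m\ll1$. If $T\le1$, we even have $\E Y_I\ll\eta$. Indeed, either $\sum_{m\in I}1/m\le2\eta$, or $I$ contains at most one integer, in which case $\E Y_I\le\E\sqrt{G_n}$. By Lemma~\ref{l5}a we have $\sum_I\Var Y_I\ll T$, so
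\begin{equation}\label{window}
\p\big(Y_I>\E Y_I+t\ \text{ for some }I\big)\ll T/t^2 .
\end{equation}

Write $h'=2^vm$ with $m$ odd. By \eqref{sand}, the sum in (iii) is
$$
\ll\rho^L\sum_{i=0}^L\sum_{v\ge0}w_{i,v}\osum_m\frac{G_{L-i}(2^vm\alpha)}m,\qquad w_{i,v}=\rho^{-i}2^{-v}.
$$
For given $h$ and $v$, the variable $m$ is confined to $\mathcal O(1)$ of the sets $I$. We estimate the triple sum in three ranges.

If $i>2L/3$, then $\rho^{-i}G_{L-i}\ll\rho^{-L}|P_{L-i}|\le2^{(1/3-\theta)L}$. The contribution of these terms is exponentially small.

If $i\le2L/3$ and $\max(i,v)>V$, we apply \eqref{union} and \eqref{window} at the point $2^v\alpha$, with $n=L-i$ and $T=t=w_{i,v}^{-1/2}$. Outside a set of measure $\mathcal O(w_{i,v}^{1/2})$, the pair $(i,v)$ contributes $\mathcal O(w_{i,v}^{1/2})$ for every $h$. The sum of $w_{i,v}^{1/2}$ over this range is $\ll\rho^{-V/2}=K^{-2}$.

If $i,v\le V$, then $m\ne h$, and $m$ differs from $h$ by a factor of at most $2^{V+1}$. Since $h$ is large, $m$ is not. We use \eqref{core}, and apply \eqref{window} at the point $\beta$, with $n=L-2V$, $T=T_0$ and $t=\eta$. Outside a set of measure $\mathcal O(2^{-V})$, this range contributes $\ll4^V\eta=2^{-V}$. This proves (iii).

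Now let $\alpha\notin E_L$, and set
$$
\Pi(a)=\prod_{h\in\Omega}\big(1+\cos(2\pi ha+\arg r_N(h))\big)\ge0 .
$$
By (ii), the sums $\sum_{h\in\Omega}\epsilon_hh$ with $\epsilon_h\in\{-1,0,1\}$ are distinct. So $\Pi$ has integral $1$, and its Fourier coefficients are at most $1$ in absolute value. Each of its positive frequencies lies within $\eta h$ of some $h\in\Omega$. By (i) and (iii),
$$
2\|\widetilde R_N\|_\infty\ge\int_0^1\big(\widetilde R_N(a)-r_N(0)\big)\Pi(a)\,da\ge\sum_{h\in\Omega}|r_N(h)|-\mathcal O(\rho^L)\gg\rho^L\log L .
$$
This proves the first assertion of b). Since $\sum\p(E_L)/L<\infty$, almost all $\alpha$ satisfy $\sum\mathbf 1_{E_L}(\alpha)/L<\infty$. For such $\alpha$, Kronecker's lemma shows that the set of $L$ with $\alpha\in E_L$ has density zero. This is the second assertion.\qed

\section{The limit distribution: Proof of Theorem~\ref{t3}}\label{s6}

Let $\Lambda(x)$ be the integrand in the definition of $\sigma_N$. Then $\|\Theta_{2N}\|_1\le\|\Lambda\|_1\le2\|\Theta_{2N}\|_1$, so $\sigma_N\asymp N^\theta$ by Lemma~\ref{l8}. For a real function $F$ on $\T$ put
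$$
Q(F)=\osum_h\frac{F(h\alpha)^2}{h^2}.
$$
By \eqref{four} we have $\sum_{h\ne0}|r_N(h)|^2=Q(\Lambda)/(8\pi^2)$. So we must show that $Q(\Lambda/\|\Lambda\|_1)$ converges in distribution to $\pi/(8\mathcal N^2)$, where $\mathcal N$ is a standard normal variable. The Laplace transform of this limit is $s\mapsto\exp(-\frac12\sqrt{\pi s})$.

\medskip\noindent\emph{Part 1: truncation.} Since $\sum_{h\ge1}\Phi(y/h)^2\le2y$, we have
\begin{equation}\label{weak}
\p\big(Q(F)>t^2\big)\le\sum_{h\ge1}\E\,\Phi\Big(\frac{|F|}{ht}\Big)^2\le\frac{2\|F\|_1}t .
\end{equation}
Fix $V\ge1$, and define $L$ and $b$ by $2N=b2^{L+V}+r$ with $2^V\le b<2^{V+1}$ and $0\le r<2^{L+V}$. Let
$$
\Lambda_V(x)=\Big(\sum_{v=0}^V4^{-v}|\Theta_{b2^{L+V}}(2^vx)|^2\Big)^{1/2},\qquad F=\frac{\Lambda_V}{\|\Lambda_V\|_1}.
$$
By \eqref{split} we have $\|\Lambda-\Lambda_V\|_1\ll\rho^{L+V}+2^{-V}\rho^{L+2V}\ll\rho^{-V}\|\Lambda\|_1$. So for large $V$ the $L^1$-distance between $F$ and $\Lambda/\|\Lambda\|_1$ is $\mathcal O(\rho^{-V})$. By \eqref{weak} and the triangle inequality for $Q^{1/2}$, it suffices to prove that for each fixed large $V$ and each $s>0$
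\begin{equation}\label{laplace}
\E\,e^{-sQ(F)}\to\exp\big(-\tfrac12\sqrt{\pi s}\big)\qquad(N\to\infty).
\end{equation}

For $v\le V$, the product $P_{L+V}(2^vx)$ contains all factors of $P_L(2^Vx)$. Together with Bernstein's inequality this gives
$$
F(x)\ll_VG_L(2^Vx),\qquad\TV(F)\ll_V2^L .
$$
By \eqref{basic}, the terms of $Q(F)$ with $h\ge H_L$ have total mean $o(1)$, and we omit them. Then $e^{-sQ(F)}$ is the product of $1-\chi(F(h\alpha)/h)$ over odd $h<H_L$, where $\chi(u)=1-e^{-su^2}$.

Fix $\ve>0$ and replace $\chi$ by $\chi_\ve=(\chi-\ve)_+$. This changes the mean of the product by at most $\sum_h\E\min(\ve,sF^2/h^2)\le2\sqrt{s\ve}$. Moreover,
$$
\mu_\ve:=\frac12\int_0^\infty\frac{\chi_\ve(u)}{u^2}\,du\to\frac12\sqrt{\pi s}\qquad(\ve\to0).
$$
So it remains to show that the mean of the modified product tends to $e^{-\mu_\ve}$.

\medskip\noindent\emph{Part 2: Poisson approximation.} From now on, constants may depend on $V$, $s$ and $\ve$. Put $f_h=\chi_\ve(F/h)$. There is a constant $K\ge1$ such that $f_h(x)=0$ unless $G_L(2^Vx)>h/K$. Also $0\le f_h\le1$ and $\TV(f_h)\ll2^L/h$. With $J=\lfloor L/5\rfloor$, let
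$$
S_j=\osum_{2^j\le h<2^{j+1}}f_h(h\alpha)\quad(0\le j<J),\qquad
U_j=\prod_{h<2^j,\ h\text{ odd}}\big(1-f_h(h\alpha)\big)\quad(j\le J),
$$
where $U_j=1$ for $j\le0$. Put $m_j=\E S_j$. By Lemmas~\ref{l3}, \ref{l7} and~\ref{l5}a,
\begin{equation}\label{mj}
m_j\ll L^{-c_1},\qquad\sum_{j<J}m_j\to\mu_\ve,\qquad\|S_j\|_2\ll1 .
\end{equation}

Let $k=\lceil(\log L)^2\rceil$. Telescoping the product gives
$$
|U_j-U_{j+1}-U_{j-2k}S_j|\le\osum_{2^j\le h'<2^{j+1}}\ \osum_{2^{j-2k}\le h<h'}f_h(h\alpha)f_{h'}(h'\alpha).
$$
By Lemma~\ref{l6}, applied at the point $2^V\alpha$, the means of the right-hand sides add up to $\mathcal O(kL^{-c_2})$.

Next we show that $U_{j-2k}$ and $S_j$ are almost uncorrelated. Let $\tau=2^{k-L-j}$. We have
$$
\TV(U_{j-2k})\le\sum_{h<2^{j-2k}}h\TV(f_h)\ll2^{L+j-2k}.
$$
So translating $U_{j-2k}$ by $t\in[0,\tau]$ changes it by $\mathcal O(2^{-k})$ in $L^1$, and hence by $\mathcal O(2^{-k/2})$ in $L^2$. Using the translation invariance of $\p$, and then Lemma~\ref{l5}b, we obtain
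\begin{align*}
\E(U_{j-2k}S_j)&=\E\Big(U_{j-2k}(\alpha)\,\frac1\tau\int_0^\tau S_j(\alpha+t)\,dt\Big)+\mathcal O(2^{-k/2})\\
&=m_j\,\E U_{j-2k}+\mathcal O(2^{-c_0k/20}).
\end{align*}
Finally, $|\E U_{j-2k}-\E U_j|\le2k\max_im_i\ll kL^{-c_1}$. Altogether,
$$
\E U_{j+1}=(1-m_j)\,\E U_j+\epsilon_j,\qquad\sum_{0\le j<J}|\epsilon_j|\ll kL^{-c_2}+L2^{-c_0k/20}+kL^{-c_1}=o(1).
$$
With \eqref{mj} this yields $\E U_J=\prod_j(1-m_j)+o(1)\to e^{-\mu_\ve}$. This proves \eqref{laplace} and the theorem.\qed

\section{An open problem on the typical order of the star-discrepancy}\label{s7}

Theorem~\ref{t1} settles the maximal order of both discrepancies, and Theorem~\ref{t3} settles the typical order of $D_N^{(2)}$. We have not determined the typical order of $D_N^*$. By Theorem~\ref{t2}b, and by \eqref{ET} together with $\E Z_L\ll L$, the order in measure of $ND_N^*/N^\theta$ lies between $\log\log N$ and $\log N$. Nor have we determined its almost sure minimal order, since the bounds for the exceptional sets $E_L$ in Section~\ref{s5} are not summable.

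\medskip\noindent\textbf{Open problem:} Is $ND_N^*/(N^\theta\log\log N)$ bounded in measure? Is its lower limit positive for almost all $\alpha$?

\medskip
The first question calls for cancellation among the many small Fourier coefficients of $\widetilde R_N$, uniformly in $a$. The second moment estimates used here do not seem to be sufficient for this.

\end{document}
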